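\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\GF}{{\mathrm{GF}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\tr}{{\mathrm{tr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform presentations on standard generators]
{A uniform construction of presentations on standard generators
for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Leedham-Green and O'Brien proved, one family at a time, that a classical
group of rank $r$ over $\GF(q)$ has a presentation on its standard generators
with $O(r)$ relations and bit-length $O(r+\log q)$.
We give a short proof that treats all families together.
It improves the bounds to $O(1+\log r)$ relations and bit-length
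$O(\log^2 r+\log q)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A constructive recognition algorithm for a finite classical group searches,
in a given copy of the group, for the images of a fixed sequence of at most
eight matrices: the \emph{standard generators} of \cite{even,odd}.
The search is randomised. Its outcome is certified by evaluating the relators
of a presentation on these particular generators, and this is cheap when the
relators are few and short. Leedham-Green and O'Brien \cite{LGO} wrote down
such presentations, taking the families of classical groups in turn.
Here we prove their main theorem by one argument that applies to every family.

\subsection{The main result}
For a group of rank $r$ over $\GF(q)$, Theorem 1.1 of \cite{LGO} bounds the
number of relations by $O(r)$ and the bit-length by $O(r+\log q)$.
These bounds follow from our result.

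\begin{theorem}\label{main}
Let $C$ be a classical group of rank $r$ over $\GF(q)$, and let $Z$ be a
central subgroup of $C$. Then $C/Z$ has a presentation, on the standard
generators of $C$, with $O(1+\log r)$ relations and bit-length
$O(\log^2 r+\log q)$.
\end{theorem}

The implied constants are absolute. Beyond the usual description of a
classical group by its root groups, we quote only the Curtis--Tits theorem.
No presentation for $\SL(2,q)$, $\SU(3,q)$ or $S_n$ is assumed, and nothing is
checked by machine. We do not try to make the constants small; for
computation, the presentations of \cite{LGO} remain the ones to use.

Section \ref{groups} recalls the structure of the groups.
Sections \ref{borel} and \ref{small} deal with bounded rank, and
Section \ref{large} with arbitrary rank.
In Section \ref{standard} we pass to the standard generators.

\subsection{Related work}
The proof in \cite{LGO} starts from known presentations for $\SL(2,q)$ and
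$\SU(3,q)$. For each remaining family, often with separate cases for the
characteristic and for prime fields, it presents the normaliser of a torus,
finds the centralisers there of root elements, and checks the Steinberg
relations orbit by orbit. Several small cases require coset enumeration.

Short presentations on other generating sets are due to Babai {\it et al.\
}\cite{BGKLP} and to Guralnick {\it et al.\ }\cite{GKKL,JEMS}. The latter
achieve a bounded number of relations and length $O(\log r+\log q)$.
We use none of these theorems, but we borrow several ideas.
Lemma \ref{balanced} is a version for subgroups of \cite[Lemma 4.5]{GKKL},
which extends an argument of Baumslag \cite{Baumslag} and of Campbell,
Robertson and Williams \cite{CRW}.
Horner's rule, and the use of a long cycle together with the Curtis--Tits
theorem, also appear in \cite{GKKL,JEMS}.
The double coset argument in Theorem \ref{smallpres} goes back to Steinberg
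and Tits. The unitary case of Lemma \ref{four} is the argument of Hulpke and
Seress \cite{HS}, in the form given in \cite[\S4.2]{LGO}, rearranged to avoid
a division into cases. The doubling in Theorem \ref{largepres} is modelled on
the presentations for $S_n$ with $O(\log n)$ relations of
Bray {\it et al.\ }\cite{BCLO}.

\subsection{Our approach}
In bounded rank we present the whole Borel subgroup in one step.
A one-parameter subgroup of the torus grades its unipotent radical, acting
in degree $m$ by $m$-th powers. The key observation is that Baumslag's argument
works in all degrees at once, with the same three scalars $1$, $\omega$ and
$1-\omega$, provided that in degree $m$ it is applied to the polynomials in
$\omega$ of degree less than $m$. This removes the need to examine individual
Steinberg relations, or to find special field elements for $\SU(3,q)$.
The Bruhat decomposition then leads from the Borel subgroup to the group.

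In large rank we adjoin the standard cycle to a subgroup of bounded rank.
All relations required by the Curtis--Tits theorem, except for some
commutators, are conjugates of relations in that subgroup. So we need neither
a presentation for the normaliser of a large torus nor any centralisers in it.

\subsection{Comments on length}\label{length}
We measure presentations as in \cite[\S\S1.1, 1.4]{LGO}. Exponents are
written in binary, and relators may involve auxiliary generators that are
defined as words in the given ones. We use only boundedly many auxiliary
generators, and we count their definitions as relations.

\emph{Bounded} means bounded by an absolute constant. A word is \emph{short}
if its bit-length is $O(\log q)$. A presentation is \emph{short} if it has
boundedly many generators and relators, and the relators are short.
A product of boundedly many short words is short, and so is a power of a short
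word with exponent less than $q^2$.

Let $q=p^e$, with $p$ prime. Given group elements $x$ and $a$, and a polynomial
$f(t)=\sum_{i=0}^k c_it^i$ over $\GF(p)$ with $0\le c_i<p$, put
\begin{equation}\label{horner}
x^{f(a)}:=\prod_{i=0}^k (x^{c_i})^{a^i}
 =x^{c_0}a^{-1}x^{c_1}a^{-1}\cdots a^{-1}x^{c_k}a^{k}.
\end{equation}
This is Horner's rule. If $k\le 2e$, then the right side is a short word in
$x$ and $a$.

\subsection{Notation}
Maps act on the right, and $x^g=g^{-1}xg$. We write $\omega$ and $\xi$ for
primitive elements of $\GF(q)$ and $\GF(q^2)$ respectively.
An element of a finite field $F$ whose multiplicative order exceeds
$\sqrt{|F|}-1$ lies in no proper subfield, and so generates $F$ as a ring.

\section{The classical groups}\label{groups}

\subsection{The natural module}
Throughout, $C$ is one of
$$\SL(n,q),\ \Omega^+(2n,q)\quad(n\ge2),$$
$$\Sp(2n,q),\ \SU(2n,q),\ \SU(2n+1,q),\ \Omega(2n+1,q),\ \Omega^-(2n+2,q)
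\quad(n\ge1).$$
As in \cite{LGO}, we treat $\Omega(2n+1,q)$ for even $q$ as a symplectic
group, and leave aside the cyclic groups $\Omega^\pm(2,q)$.
The rank of $C$ lies between $n-1$ and $2n$.

The natural module is $H_0\oplus H_1\oplus\cdots\oplus H_n$. Here $H_0$ is
anisotropic of dimension at most 2, and $H_i=\langle e_i,f_i\rangle$ is a
hyperbolic plane for $i\geq 1$. For $\SL(n,q)$ we take $H_0=0$ and
$H_i=\langle e_i\rangle$, and ignore all mention of the $f_i$.
Let $C_k$ consist of the elements of $C$ that preserve
$H_0\oplus\cdots\oplus H_k$ and centralise the other $H_i$.
It is the group of the same family with $k$ in place of $n$.

Give $e_i$, $f_i$ and $H_0$ the \emph{weights} $2i$, $-2i$ and $0$; for
$\SL(n,q)$, give $e_i$ the weight $2i-n-1$ instead.
For $\lambda\in\GF(q)^\times$, let $h(\lambda)$ multiply the vectors of weight
$j$ by $\lambda^j$. Then $h(\lambda)\in C$; in the orthogonal case this holds
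because $h(\lambda)$ is the square of an isometry.

\subsection{Root groups}\label{roots}
Let $N$ be the subgroup of $C$ that permutes the lines $\langle e_i\rangle$
and $\langle f_i\rangle$, and let $T$ be the subgroup that fixes each of them.
So $T$ is abelian, has at most $n+1$ generators, and has exponent dividing
$q^2-1$. Let $X_\alpha$ be the root group for the root $\alpha$, and call
$\alpha$ positive if $x-1$ raises weights for all $x\in X_\alpha$.
The following facts are standard; see \cite{Carter} or
\cite[Chapter 2]{GLS3}.

\begin{enumerate}
\item[(a)] The product $U$ of the positive root groups is a group,
$B=U\rtimes T$ is a Borel subgroup, $B\cap N=T$, and $C=UNU$.
The group $N$ permutes the root groups as the Weyl group $W=N/T$ permutes the
roots. Every root is $W$-conjugate to a fundamental root.

\item[(b)] Let $\alpha$ be fundamental. Then
$L_\alpha=\langle X_\alpha,X_{-\alpha}\rangle$ is $\SU(3,q)$, or is $\SL(2,F)$
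or $\PSL(2,F)$ with $|F|\in\{q,q^2\}$. Its unitriangular and diagonal subgroups
are $X_{\pm\alpha}$ and $T\cap L_\alpha$. An antidiagonal element
$w_\alpha\in L_\alpha$ represents the reflection in $\alpha$. It normalises the
product $U'_\alpha$ of the other positive root groups, and
$U=U'_\alpha X_\alpha$. Finally, $T$ is the product of the groups
$T\cap L_\alpha$.

\item[(c)] The groups $L_\alpha$ in (b) may be labelled $L_0,\ldots,L_{n-1}$,
omitting $L_0$ for $\SL(n,q)$. For $i\ge1$, the group $L_i$ induces the special
linear group on $\langle e_i,e_{i+1}\rangle$, preserves
$\langle f_i,f_{i+1}\rangle$, and centralises the other $H_j$.
For $\Omega^+(2n,q)$, the group $L_0$ is the second $\SL(2,q)$ factor of $C_2$;
otherwise $L_0=C_1$. If $k\ge2$ then $C_k=\langle L_0,\ldots,L_{k-1}\rangle$.
\end{enumerate}

\subsection{The Curtis--Tits theorem}\label{CTsection}
Let $n\geq 4$, let $\widehat C$ be the universal version of $C$, and let
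$\widehat L_i$ be its fundamental subgroup of rank one that maps onto $L_i$.
The following is \cite[Theorem 2.9.3]{GLS3}.

\begin{theorem}\label{CT}
Suppose that homomorphisms from the $\widehat L_i$ to a group $G$ are given,
and that any two of them have a common extension to
$\langle\widehat L_i,\widehat L_j\rangle$. Then they all have a common
extension to $\widehat C$.
\end{theorem}

If $i<j$ are not joined in the Dynkin diagram, then
$\langle\widehat L_i,\widehat L_j\rangle=\widehat L_i\times\widehat L_j$.
This is so whenever $j\ge3$ and $j\ge i+2$.

The natural map $\widehat C\to C$ is an isomorphism unless $C$ is orthogonal
and $q$ is odd. In that case $\widehat C$ is the spin group, and the kernel is
generated by the element $-1$ of the Clifford algebra. This lies in the spin
group of $H_0\oplus\cdots\oplus H_3$. So the kernel always lies in
$\langle\widehat L_0,\widehat L_1,\widehat L_2\rangle$.

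\section{A presentation for $B$ for $n\le3$}\label{borel}

In this section and the next, $n\le3$. Only finitely many of these groups have
$q\le121$, and arbitrary presentations for them are absorbed into the implied
constants. We therefore assume that $q>121$. Then $\omega^m$ generates $\GF(q)$
as a ring for $1\le m\le12$.

\subsection{Balanced subgroups}
Let $a$ be an element of finite order in a group, let $b\in\langle a\rangle$,
and put $(a_1,a_2,a_3)=(1,a,b)$. Call a subgroup $A$ \emph{balanced} if
$$A':=\langle A^{a_1},A^{a_2}\rangle=\langle A^{a_1},A^{a_3}\rangle
 =\langle A^{a_2},A^{a_3}\rangle .$$
In this section $A'$ always has this meaning, and never denotes a derived group.

\begin{lemma}\label{balanced}
If $A$ and $E$ are balanced and $[A',E']=1$, then every
$\langle a\rangle$-conjugate of $A$ commutes with every
$\langle a\rangle$-conjugate of $E$.
\end{lemma}

\begin{proof}
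If $\{i,j,k\}=\{1,2,3\}$ then
$(A')^{a_i}=\langle A^{a_ia_j},A^{a_ia_k}\rangle$.
So any two of the three groups $(A')^{a_i}$ generate
$\langle A^{a_1a_2},A^{a_1a_3},A^{a_2a_3}\rangle$. Thus $A'$ is balanced, and
this group is $A''$. Likewise $E'$ is balanced.

For $i\ne j$, the group $A^{a_ia_j}$ lies in both $(A')^{a_i}$ and
$(A')^{a_j}$. Hence it commutes with $(E')^{a_i}$ and $(E')^{a_j}$, which
generate $E''$. So $[A'',E'']=1$, and the argument can be repeated.
After $k$ steps $A$ has become $\langle A,A^a,\ldots,A^{a^k}\rangle$, and
similarly for $E$. Since $a$ has finite order, the lemma follows.
\end{proof}

\subsection{Generators and notation}
Put $a=h(\omega)$ and $b=h(1-\omega)$. We write $b$ as a power of $a$, which is
a short word. Expressing $T$ as a direct product of cyclic groups gives a short
presentation for $T$, on a set $Y_0$ in which every element of $T$ is a short
word. We may assume that $a\in Y_0$.

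Let $U_m$ consist of those $g\in U$ for which $g-1$ raises weights by at least
$m$. The weights lie between $-6$ and $6$, so
$$U=U_1\ge U_2\ge\cdots\ge U_{13}=1.$$
These subgroups are normalised by $T$, and $[U_m,U]\le U_{m+1}$.
Sending $g$ to the part of $g-1$ that raises weights by exactly $m$ embeds
$M_m=U_m/U_{m+1}$ in the additive group of matrices. Conjugation by
$h(\lambda)$ acts on the image as multiplication by $\lambda^m$.
Since $\omega^m$ generates $\GF(q)$, the image is a $\GF(q)$-subspace.
Its dimension is bounded. Choose $Y_m\subseteq U_m$ mapping bijectively onto a
basis of $M_m$.

Every element of $U_m$ can now be written as a \emph{normal word}
$$\prod_{k=m}^{12}\ \prod_{y\in Y_k}y^{f_y(a)},\qquad \deg f_y<e,$$
and this word is short by \eqref{horner}. So every element of $B$ is a short
word in $Y_0\cup\cdots\cup Y_{12}$. If $z$ is a word whose value lies in $U_m$,
then \emph{the relation $z\in U_m$} is the equation between $z$ and the normal
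word for its value.

For $y\in Y_m$ and $0\le l<m$, let $y_l$ be the short word $y^{f(a)}$, where
$\deg f<e$ and $f(\omega^m)=\omega^l$. Its image in $M_m$ is $\omega^l$ times
that of $y$, and $y_0=y$. Let $D_m$ be the bounded set of all these words.

\begin{lemma}\label{poly}
Let $\{i,j,k\}=\{1,2,3\}$ and $x\in D_m$. There is a short word $z$, which is a
product of powers of members of $D_m^{a_i}\cup D_m^{a_j}$, such that the value
of $x^{a_k}z$ lies in $U_{m+1}$.
\end{lemma}

\begin{proof}
The elements $a_1,a_2,a_3$ multiply $M_m$ by the values at $\omega$ of
$$\phi_1=1,\qquad \phi_2=t^m,\qquad \phi_3=(1-t)^m.$$
Now $\phi_i$ and $\phi_j$ are coprime, and one of them has degree $m$.
So the map $(f,g)\mapsto f\phi_i+g\phi_j$ is injective on pairs of polynomials
over $\GF(p)$ of degree less than $m$. By counting, its image consists of all
polynomials of degree less than $2m$.
If $x=y_l$, solve $f\phi_i+g\phi_j=-t^l\phi_k$. The coefficients of $f$ and $g$
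are the required exponents of $y_0^{a_i},\ldots,y_{m-1}^{a_i}$ and
$y_0^{a_j},\ldots,y_{m-1}^{a_j}$.
\end{proof}

\subsection{The presentation}

\begin{theorem}\label{borelpres}
The following relations, in which $1\le m\le12$, form a short presentation for
$B$ on $Y_0\cup\cdots\cup Y_{12}$.
\begin{enumerate}
\item[(i)] The relations for $T$.
\item[(ii)] $y^d\in U_m$, for $y\in Y_m$ and $d\in Y_0$.
\item[(iii)] $y^p\in U_{m+1}$ and $y^{\mu_m(a)}\in U_{m+1}$, for $y\in Y_m$,
where $\mu_m$ is the minimal polynomial of $\omega^m$ over $\GF(p)$.
\item[(iv)] $x^{a_k}z\in U_{m+1}$, for $x\in D_m$ and $1\le k\le 3$, with $z$
as in Lemma $\ref{poly}$.
\item[(v)] $[x,x']\in U_{m+1}$, for $x\in D_m\cup D_m^a$ and
$x'\in D_k\cup D_k^a$, where $1\le k\le m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The relations are short, bounded in number, and true in $B$. Let $G$ be the
group that they define. It suffices to prove that $|G|\le|B|$.

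Let $P_m\le G$ be generated by the $\langle a\rangle$-conjugates of
$Y_m\cup\cdots\cup Y_{12}$, with $P_{13}=1$. A relation $z\in U_m$ implies that
$z\in P_m$. By (i) and (ii), $T=\langle Y_0\rangle$ normalises every $P_m$, so
$G=P_1T$. By (iv), the subgroup $A_m=\langle D_m,P_{m+1}\rangle$ is balanced.
Its $\langle a\rangle$-conjugates generate $P_m$, and
$A_m'=\langle D_m,D_m^a,P_{m+1}\rangle$.

We show by downward induction on $m$ that $P_m$ is normal in $G$ and
$[P_m,P_1]\le P_{m+1}$. Assume that $P_{m+1}$ is normal, and work modulo
$P_{m+1}$. We claim that $P_k$ centralises $P_m$ for $k=m+1,m,\ldots,1$.
This is trivial for $k=m+1$. If $k\le m$ and $P_{k+1}$ centralises $P_m$, then
$[A_m',A_k']=1$ by (v), so $P_k$ centralises $P_m$ by Lemma \ref{balanced}.
The case $k=1$ completes the induction.

In particular $P_m/P_{m+1}$ is abelian. By (iii) it is a vector space over the
field $\GF(p)[t]/(\mu_m)$ of order $q$, with $t$ acting as $a$, and it is
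spanned by $Y_m$. So its order is at most $|M_m|$. Hence
$|G|\le|T|\prod_m|M_m|=|B|$.
\end{proof}

\section{A presentation for $C$ for $n\le3$}\label{small}

\subsection{Generators and notation}
Choose a transversal for $T$ in $N$ that contains $1$ and the $w_\alpha$.
It has at most 48 members. Adjoin them to the generators of $B$, and add
relations that give their action on $Y_0$ and their products in pairs.
This yields a short presentation for a group $G_0$ that maps onto $C$.
It contains copies of $B$ and $N$ that meet in $T$, and every element of these
copies is a short word. So an equation of bounded length between elements of
$B$ and $N$ is a short relation.

Let $\alpha$ be fundamental, and let $1\ne x\in X_\alpha$. By the Bruhat
decomposition of $L_\alpha$, there are unique $x_L,x_R\in X_\alpha$ and
$d\in T$ such that, in $C$,
\begin{equation}\label{bruhat}
w_\alpha xw_\alpha=x_L\,d\,w_\alpha x_R .
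\end{equation}

If $L_\alpha$ is $\SL(2,F)$ or $\PSL(2,F)$, then $T$ has at most two orbits on
$X_\alpha\setminus\{1\}$, since it induces multiplication by every non-zero
square in $F$.

If $L_\alpha=\SU(3,q)$, then we take
$$w_\alpha=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},\qquad
\nu(\eta,\beta)=\begin{pmatrix}1&\eta&\beta\\0&1&-\eta^q\\0&0&1\end{pmatrix},$$
and $X_\alpha$ consists of the $\nu(\eta,\beta)$ with
$\eta,\beta\in\GF(q^2)$ and $\tr(\beta)=-\eta^{q+1}$.
For $x=\nu(\eta,\beta)\ne1$, matrix multiplication gives
\begin{equation}\label{unitary}
x_L=\nu(-\eta\beta^{-q},\beta^{-1}),\qquad
d=\diag(\beta^{-q},\beta^{q-1},\beta),\qquad
x_R=\nu(-\eta\beta^{-1},\beta^{-1}).
\end{equation}
Conjugation by $\diag(\lambda,\lambda^{q-1},\lambda^{-q})\in T$ sends
$\nu(\eta,\beta)$ to $\nu(\lambda^{q-2}\eta,\lambda^{-q-1}\beta)$.
So $T$ is transitive on the non-trivial elements of the centre of $X_\alpha$,
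and has at most three orbits on the non-trivial cosets of the centre.

In every case, then, each root group is generated by the $T$-conjugates of at
most four elements.

\subsection{The relations of rank one}

\begin{lemma}\label{four}
Let $\alpha$ be fundamental. There are at most four instances of
\eqref{bruhat} that, when imposed on $G_0$, imply all of the others.
\end{lemma}

\begin{proof}
Let $G$ be the quotient of $G_0$ by the instances chosen below, and let
$\Lambda$ be the set of $x$ for which \eqref{bruhat} holds in $G$.
By uniqueness in $C$, we have $x\in\Lambda$ precisely when
$w_\alpha xw_\alpha$ lies in the subset $X_\alpha Tw_\alpha X_\alpha$ of $G$.
This subset is invariant under multiplication on either side by $X_\alpha T$.
So $\Lambda$ is a union of $T$-orbits, and two instances suffice unless
$L_\alpha=\SU(3,q)$.

Suppose that $L_\alpha=\SU(3,q)$. Choose $\gamma_0\ne0$ of trace $0$, and note
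that $\gamma_0^2\in\GF(q)$. The cosets $\ell_i=\GF(q)^\times\gamma_0\xi^i$, for
$0\le i\le q$, partition $\GF(q^2)^\times$, and $\ell_0$ consists of the
elements of trace $0$. Let $S_i$ be the set of $\nu(\eta,\beta)\in X_\alpha$
with $\beta\in\ell_i$. Now $T$ is transitive on the possible values of $\beta$
in $S_i$. Those $\lambda$ with $\lambda^{q+1}=1$ fix $\beta$ and multiply
$\eta$ by $\lambda^{-3}$. So $S_0$ is a single $T$-orbit, and every $S_i$ is a
union of at most three. We impose one instance from each orbit in
$S_0\cup S_q$.

Let $1\le i<q$, and assume inductively that $S_{i+1}\subseteq\Lambda$.
Fix $\beta\in\ell_q$. Since $\ell_0$, $\ell_q$ and $\ell_i$ span distinct lines
of the $\GF(q)$-plane $\GF(q^2)$, there is $\gamma\in\ell_0$ with
$\beta+\gamma\in\ell_i$. As $\beta\gamma\in\GF(q)^\times\xi^{-1}$, we have
$$\beta^{-1}+\gamma^{-1}=(\beta+\gamma)/(\beta\gamma)\in\ell_{i+1}.$$
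Every element of $S_i$ is $T$-conjugate to some $\nu(\eta,\beta+\gamma)=xz$,
where $x=\nu(\eta,\beta)\in S_q$ and $z=\nu(0,\gamma)\in S_0$.
Since $w_\alpha^2=1$, multiplying the relations \eqref{bruhat} for $x$ and $z$
gives
$$w_\alpha\,xz\,w_\alpha\in
X_\alpha T\,(w_\alpha\,x_Rz_L\,w_\alpha)\,TX_\alpha$$
in $G$. By \eqref{unitary},
$x_Rz_L=\nu(-\eta\beta^{-1},\beta^{-1}+\gamma^{-1})\in S_{i+1}$.
Hence $xz\in\Lambda$, and so $S_i\subseteq\Lambda$.
\end{proof}

\subsection{The presentation}

\begin{theorem}\label{smallpres}
If $n\le3$, then $C$ has a short presentation on a set in which every element
of $C$ is a short word. For $q>121$ the following relations suffice.
\begin{enumerate}
\item[(i)] The relations for $G_0$.
\item[(ii)] For each positive root $\alpha$, and each $w$ in the transversal
with $X_\alpha^w\le B$, relations that give $x^w$ as an element of $B$.
Here $x$ runs over at most four elements whose $T$-conjugates generate
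$X_\alpha$.
\item[(iii)] For each fundamental root, the relations of Lemma $\ref{four}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The presentation is short, and every element of $C=BNB$ is a short word.
Let $G$ be the presented group. It maps onto $C$, and contains $B$ and $N$.
Since $N$ normalises $T$, relations (ii) show that, for $\alpha$ positive and
$w\in N$, the inclusion $X_\alpha^w\le B$ holds in $G$ whenever it holds in $C$.

We prove that $G=BNB$. As $G$ is generated by $B$ and the $w_\alpha$, it is
enough to show that $w_\alpha Bw\subseteq BNB$ for $w\in N$ and $\alpha$
fundamental. Since $B=TU'_\alpha X_\alpha$, and
$w_\alpha U'_\alpha w_\alpha^{-1}\le B$ in $G$, we have
$$w_\alpha Bw\subseteq B\,w_\alpha X_\alpha w .$$
If $X_\alpha^w\le B$, then this lies in $Bw_\alpha wB$. Otherwise
$w=w_\alpha w'$ with $X_\alpha^{w'}\le B$, and Lemma \ref{four} gives
$$w_\alpha X_\alpha w=(w_\alpha X_\alpha w_\alpha)w'
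\subseteq Tw'\cup X_\alpha Tw_\alpha X_\alpha w'\subseteq BNB.$$

Now let $g\in BwB$ map to the identity of $C$. Then $w\in T$, because
$B\cap N=T$ in $C$. So $g\in B$, and hence $g=1$.
\end{proof}

\section{A presentation for $C$ for $n\ge4$}\label{large}

We now allow all values of $q$.

\subsection{Generators and notation}\label{uv}
Let $(\epsilon,\epsilon')$ be $(-1,1)$ for linear groups, $(1,1)$ for
symplectic and unitary groups, and $(1,-1)$ for orthogonal groups.
For any $n\ge2$, define $u,v\in C$ by
$$u\colon\ e_1\mapsto\epsilon e_2,\quad e_2\mapsto\epsilon'e_1;\qquad
v\colon\ e_i\mapsto\epsilon e_{i+1}\ \ (i<n),\quad
e_n\mapsto(\epsilon')^{n-1}e_1 .$$
They act on the $f_i$ by the same rules, and fix the remaining basis vectors.
Put $u_i=u^{v^{i-1}}$. Then $v=u_{n-1}\cdots u_1$. The identity
\begin{equation}\label{cycle}
u_ju_{j-1}\cdots u_i=v^{-j}(vu)^{j-i+1}v^{i-1}
\end{equation}
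holds in any group, and writes each such product with bit-length $O(\log n)$.

Let $n\ge4$. Put $J=C_2$, $K=C_3$, $A_1=\langle L_1,u\rangle\le J$ and
$A_i=A_1^{v^{i-1}}$. For $1\le i<n$ we have $L_i=L_1^{v^{i-1}}$, and $A_i$
moves only $H_i\oplus H_{i+1}$. So $J$ commutes with $A_3,\ldots,A_{n-1}$.
Moreover $A_2\le K$, and
\begin{equation}\label{local}
A_1^{u_2u_1}=A_2,\qquad u_1^{-1}u_2\in\langle L_1,L_2\rangle .
\end{equation}
The first statement holds since $u_3,\ldots,u_{n-1}$ centralise $A_1$.
The second holds since $\langle L_1,L_2\rangle$ induces the special linear
group on $\langle e_1,e_2,e_3\rangle$, where $u_1$ and $u_2$ have the same
determinant.

Take a presentation $\{Y\mid R\}$ for $K$ as in Theorem \ref{smallpres}.
After adding boundedly many generators, each with a short definition, we may
assume that $Y$ contains generating sets $Y_J$ for $J$ and $Y_A$ for $A_1$,
with $u\in Y_A$.

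\subsection{The presentation}

\begin{theorem}\label{largepres}
For $n\ge4$, the following relations present $C$ on $Y\cup\{v\}$.
They are $O(\log n)$ in number, and their total bit-length is
$O(\log^2n+\log q)$.
\begin{enumerate}
\item[(i)] The relations $R$.
\item[(ii)] For $y\in Y_A$, a relation that gives $y^v$ as a short word in $Y$.
\item[(iii)] $v=u_{n-1}\cdots u_1$.
\item[(iv)] For each $k=2,4,8,\ldots$ less than $n-1$, with $k'=\min(2k,n-1)$,
$$[x,\,y^{v^k}]=[x,\,u_{k'}\cdots u_{k+1}]=1\qquad(x\in Y_J,\ y\in Y_A).$$
\end{enumerate}
\end{theorem}

\begin{proof}
The estimates follow from \eqref{cycle}. The relations hold in $C$, so the
presented group $G$ has a natural homomorphism $\pi$ to $C$.
By (i), $\pi$ maps $\langle Y\rangle$ isomorphically onto $K$, and we identify
these groups. For $i\geq 2$, define $u_i$, $A_i$ and $L_i$ in $G$ by conjugating
$u$, $A_1$ and $L_1$ by $v^{i-1}$. By (ii), this agrees for $i=2$ with the
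notation in $K$. So \eqref{local} holds in $G$, and conjugation gives
\begin{equation}\label{shifted}
A_i^{u_{i+1}u_i}=A_{i+1},\qquad
u_i^{-1}u_{i+1}\in\langle L_i,L_{i+1}\rangle .
\end{equation}

We first show that $J$ commutes in $G$ with $A_3,\ldots,A_{n-1}$.
Let $k$ be as in (iv), and assume that $J$ commutes with $A_j$ for $3\le j\le k$;
this is vacuous for $k=2$. Since $A_1\le J$, conjugation by powers of $v$ shows
that $[A_i,A_j]=1$ whenever $2\le|i-j|<k$.
Put $c=u_{k'}\cdots u_{k+1}$, and let $k<i<k'$. Any two suffices between $k+1$
and $k'$ differ by less than $k$. So the factors of $c$ to the left of
$u_{i+1}u_i$ centralise $A_i$, and those to the right centralise $A_{i+1}$.
Hence $A_i^c=A_{i+1}$ by \eqref{shifted}. Thus $A_{k+1},\ldots,A_{k'}$ lie in
$\langle A_{k+1},c\rangle$, which commutes with $J$ by (iv).
This completes the induction.

As $L_0,L_1\le J$, it follows that $[L_i,L_j]=1$ in $G$ whenever $3\le j<n$ and
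$0\le i\le j-2$. Every other pair $L_i,L_j$ lies in a conjugate of $K$, and
$\pi$ is injective on each such conjugate. So the natural maps
$\widehat L_i\to L_i\le G$ satisfy the hypothesis of Theorem \ref{CT}.
They extend to a homomorphism $\theta\colon\widehat C\to G$, and $\theta\pi$ is
the natural map onto $C$.

The kernel of $\theta\pi$ lies in
$\langle\widehat L_0,\widehat L_1,\widehat L_2\rangle$, by
Section \ref{CTsection}. This group is mapped by $\theta$ onto $K$, where $\pi$
is injective. So $\theta$ and $\theta\pi$ have the same kernel.
Finally, the image of $\theta$ contains $K$, and hence $u_1$.
It contains $u_2,\ldots,u_{n-1}$ by \eqref{shifted}, and $v$ by (iii).
So $\theta$ is onto, and $\pi$ is an isomorphism.
\end{proof}

\subsection{A presentation for $C/Z$}
The centre of $C$ consists of scalar matrices, so $Z$ is cyclic and one further
relator is needed. For $n\le3$, Theorem \ref{smallpres} shows that it can be
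taken to be short. For $n\ge4$ we use the following.

\begin{lemma}\label{centre}
Every scalar matrix $\lambda I\in C$ is a word in $Y\cup\{v\}$ of bit-length
$O(\log n+\log q)$.
\end{lemma}

\begin{proof}
Let $d\in L_1$ send $e_1$ to $\lambda^{-1}e_1$ and $e_2$ to $\lambda e_2$.
Since $\lambda I$ is an isometry, $d$ acts as $\lambda$ on $H_2$.
The element $c=vu^{-1}$ centralises $H_0\oplus H_1$, and permutes
$H_2,\ldots,H_n$ cyclically. So
$$g=d\,d^{c}\cdots d^{c^{n-2}}=(dc^{-1})^{n-1}c^{n-1}$$
preserves $H_0\oplus H_1$ and acts as $\lambda$ on $H_2\oplus\cdots\oplus H_n$.
Hence $\lambda g^{-1}\in K$. Both $d$ and $\lambda g^{-1}$ are short words in
$Y$.
\end{proof}

\section{Standard generators}\label{standard}

\subsection{Generators and notation}
Let $\mathcal S$ be the sequence of standard generators of $C$. These are
defined in \cite{even,odd}, and are described for each family in \cite{LGO},
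whose choice of $v$ for $\SL(n,q)$ we follow. For $\SU(3,2)$ the usual list
must be enlarged to obtain a generating set \cite[\S\S4.1, 4.3]{LGO}.
A single group does not affect Theorem \ref{main}, and we exclude it from now on.

If $n\ge2$, then $\mathcal S$ contains the elements $u$ and $v$ of
Section \ref{uv}. (For $\SL(n,q)$ it contains their inverses, and for
$\Omega^+(2n,q)$ with $q$ odd the name of $u$ is $s'$.) If $n=1$, put $u=v=1$.
When $H_0\ne0$, some standard generators are defined on $H_n\oplus H_0$.
We replace these by their conjugates under $v$, and keep their names; this
changes bit-lengths by a bounded factor at most.
The definitions then show the following.

\begin{enumerate}
\item[(S1)] If $n\ge2$, then every member of $\mathcal S$ other than
$v^{\pm1}$ lies in $C_2$.
\item[(S2)] The generator $s$ lies in $N$ and represents the reflection
belonging to $L_0$, and $t$ is a root element of $L_0$. For $\SL(n,q)$, read
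$L_1$ for $L_0$.
\item[(S3)] The set $\mathcal S$ contains the pairs $(g,d)$ in
Table \ref{pairs}. Here $g$ is a non-trivial root element and $d\in T$.
The root group of $g$ is the additive group of $\GF(q)$ or $\GF(q^2)$,
according as the listed multiplier is a power of $\omega$ or of $\xi$, and $d$
acts on it by that multiplier.
\end{enumerate}

\begin{table}[ht]
\begin{tabular}{lccc}
\hline
$C$ & multiplier for $(t,\delta)$ & second pair & its multiplier\\
\hline
$\SL(n,q)$ & $\omega^2$ & &\\
$\Sp(2n,q)$ & $\omega^2$ & $(x,\delta)$ & $\omega$\\
$\SU(2n,q)$ & $\omega^2$ & $(x,y)$ & $\xi^2$\\
$\Omega^+(2n,q)$ & $\omega^2$ & $(t',\delta')$; $(x,y)$ for even $q$ & $\omega^2$\\
$\SU(2n+1,q)$ & $\omega^2$ & $(x,y)$ & $\xi^{q-2}$\\
$\Omega(2n+1,q)$ & $\omega^2$ & &\\
$\Omega^-(2n+2,q)$ & $\xi^2$ & &\\
\hline
\end{tabular}
\medskip
\caption{Root elements and torus elements in $\mathcal S$. The primitive
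elements $\omega$ and $\xi$ may vary from entry to entry.}\label{pairs}
\end{table}

In rows 2 to 4 the second pair is present for $n\ge2$, and its root is
conjugate under the Weyl group of $C_2$ to a root of $L_1$.
For $\SU(2n+1,q)$ the two pairs refer instead to the centre of a root group of
$L_0$, and to the quotient of that root group by its centre.

\subsection{Rewriting the presentation}
Put $K=C$ if $n\le3$, and $K=C_3$ otherwise.

\begin{lemma}\label{words}
Every element of $K$ is a short word in $\mathcal S$.
\end{lemma}

\begin{proof}
Each multiplier in the table has large enough order to generate its field,
except for $\xi^{q-2}$ when $q=2$. In that case $n\ge2$, and we use $y^v$ in
place of $y$; its multiplier is $\xi^{q-1}=\xi$. So, for each pair $(g,d)$, the
short words $g^{f(d)}$ with $\deg f<2e$ represent all elements of the relevant
additive group. Thus every element of the root group $X$ that contains $t$ is a
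short word. In rows 2 to 4, the same holds for the second root group.

In rows 5 to 7, let $n\ge2$. The commutators of elements of $X$ with elements
of $X^u$ lie in a root group of $C_2$ whose root is conjugate to a root of
$L_1$. If the two elements have parameters $\eta$ and $\zeta$, then, up to a
fixed non-zero factor, their commutator has parameter $\eta\zeta^q$, $2\eta\zeta$
or $\tr(\eta\zeta^q)$ in the respective rows. So every element of that root
group is such a commutator, and hence is a short word.

We now have one root group from each orbit of the Weyl group of $K$.
The fundamental reflections of $K$ have representatives among $s$, $u$ and
$u^v$. Conjugating by bounded words in these, we see that every root element of
$K$ is a short word.

It remains to note that every element of $K$ is a product of boundedly many
root elements. Each antidiagonal element of $L_\alpha$ lies in
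$X_\alpha X_{-\alpha}X_\alpha$: this is familiar for $\SL(2,F)$, and follows
for $\SU(3,q)$ from \eqref{bruhat} and \eqref{unitary}, which hold for all $q$.
Each diagonal element is a product of two antidiagonal ones. Now apply (a) and
(b) of Section \ref{roots} to $K$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Take the presentation for $C$ on $Y$ from Theorem \ref{smallpres} if $n\le3$,
and that on $Y\cup\{v\}$ from Theorem \ref{largepres} if $n\ge4$.
Add a relator that generates $Z$, using Lemma \ref{centre} if $n\geq 4$.

By (S1), each member of $\mathcal S$ lies in $K$ or is $v^{\pm1}$, and so is a
short word in the present generators. Adjoin the members of $\mathcal S$ as
generators, together with these equations. By Lemma \ref{words}, each member of
$Y$ is a short word in $\mathcal S$. Add these equations too, and regard them as
the definitions of $Y$ as a set of auxiliary generators.

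These are Tietze transformations, and they add boundedly many short relations.
The result is a presentation for $C/Z$ on $\mathcal S$ with $O(1+\log n)$
relations and bit-length $O(\log^2n+\log q)$. Since $n\le r+1$, the theorem
follows.
\end{proof}

\end{document}
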